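\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Soft edge limits of averaged products of characteristic polynomials for the Gaussian and chiral ensembles with an arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all scaling limits, at the top of the spectrum, of the averaged product of $n$ characteristic polynomials in the Gaussian and chiral Gaussian $\beta$-ensembles with a source. The result holds for every $n\ge1$ and $\beta>0$, with no assumption on the source or on the growth of the Laguerre parameter. The limits are the same for the two ensembles, and form a compact family of multivariate Airy functions with infinitely many parameters. The finite rank case confirms a prediction of Forrester. For real, complex and real quaternion matrices the limits are shown to persist, up to an explicit constant, for independent non-Gaussian entries with $2n$ bounded moments. The one condition then placed on the source excludes a strong outlier, and cannot be dropped.
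\end{abstract}

\section{Introduction}

Averages of characteristic polynomials are among the few statistics of a shifted mean random matrix that can be computed for every value of the Dyson index $\beta$. For example, let $H$ be an $N\times N$ real symmetric matrix with independent centred entries, of unit variance off the diagonal, and let $S={\rm diag}(m_1,\dots,m_N)$. Forrester \cite{Fo} showed that
\begin{equation}\label{one}
\langle\det(\lambda-H-S)\rangle=\Big\langle\prod_{l=1}^N(\lambda-m_l+ix)\Big\rangle_{x\in{\rm N}[0,1]},
\end{equation}
and that the same formula holds in the Gaussian $\beta$-ensemble with a source. Suppose that $m_l=\sqrt N-N^{1/6}s_l$ for $l\le R$, that the other $m_l$ vanish, and that $\lambda=2\sqrt N+N^{-1/6}X$. After normalization, (\ref{one}) then tends to the incomplete Airy function
\begin{equation}\label{inc}
\prod_{l=1}^R\Big(s_l-\frac{d}{dX}\Big)\Ai(X).
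\end{equation}
For the chiral Gaussian ensemble, the limit (\ref{inc}) is proved in \cite{Fo} when $R=1$ and the Laguerre parameter $a$ is fixed, and it is predicted for all $R$. The extension to a product of characteristic polynomials is posed there as a problem. Desrosiers and Liu \cite{DL2} solved it for the Gaussian ensemble with a source of finite or slowly growing rank.

We remove the restrictions on the number of factors, on the source and on $a$, for both ensembles. The function $e^{z^3/3}\prod_l(z+s_l)$, whose Fourier transform is (\ref{inc}), is replaced by a canonical product of genus two. Its zeros are the suitably scaled eigenvalues of the source, and the possible limits correspond exactly to the possible limiting sets of zeros (Theorem \ref{T1}). We also show that the independence of (\ref{one}) from the law of the entries survives at the edge for products of any length, up to a constant factor (Theorem \ref{T2}). The entries need not be symmetric or identically distributed, and the source need not be diagonal. For real matrices this was, to our knowledge, previously known only for two factors and no source \cite{Ko1,Ko2}.

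Section 2 introduces the scaled variables, states Theorem \ref{T1} and proves it in the Gaussian case, where it follows from an exact formula. Section 3 treats the chiral case, by an energy estimate for a perturbed Dunkl heat equation, and then specializes to finite rank. Section 4 concerns non-Gaussian entries and closes with a discussion of related work. An estimate for Grassmann averages used there is proved in the Appendix.

\section{Gaussian and chiral Gaussian ensembles with a source: general $\beta>0$}

\subsection{Duality formulas}

Fix $\beta>0$ and $n\ge1$, and put
$$k=2/\beta,\qquad d=n+kn(n-1),\qquad \omega(y)=\prod_{1\le i<j\le n}|y_i-y_j|^{2k},\qquad p_j(z)=\sum_{i=1}^nz_i^j .$$
A scalar added to a vector is added to each component. Constants $C,c>0$ never depend on $N$, $a$ or the source.

A source is a list of reals $m_1\ge\dots\ge m_N$, non-negative in the chiral case, and we set $P(\lambda)=\prod_l(\lambda-m_l)$. The Gaussian ensemble, and the chiral ensemble with parameter $a>-1$, are the laws at time one of the Dyson diffusions started at the source with respective generators
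$$\mathcal G=\frac k2\sum_l\partial_l^2+\sum_{l\ne l'}\frac{1}{x_l-x_{l'}}\partial_l,\qquad
\mathcal G=\sum_l\big(kx_l\partial_l^2+(a+1)\partial_l\big)+\sum_{l\ne l'}\frac{2x_l}{x_l-x_{l'}}\partial_l .$$
Up to scale these are the ensembles of \cite[\S\S3, 4]{Fo}; their matrix realizations for $\beta=1,2,4$ are recalled in \S\ref{s41}. The average of a symmetric polynomial $q$ is the value of $e^{\mathcal G}q$ at the source. Our object of study is
$$F_N(\lambda)=\Big\langle\prod_{j=1}^n\prod_{l=1}^N(\lambda_j-x_l)\Big\rangle .$$

We need some standard facts about the Dunkl operators $D_j=\partial_j+k\sum_{i\ne j}(z_j-z_i)^{-1}(1-(ij))$, where $(ij)$ interchanges two variables; see \cite{Ro,BF}. They commute with each other and with translation by a scalar. They are skew-symmetric in $L^2(\omega)$, and they obey the Leibniz rule when one factor is symmetric. Put
$$\Delta=\sum_jD_j^2,\qquad \Delta_1=\sum_jD_jz_jD_j .$$
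From $[D_l,z_l]=1+k\sum_{j\ne l}(jl)$ and $[D_l,z_j]=-k(jl)$ for $j\ne l$, we get
\begin{equation}\label{comm}
[D_l,\Delta_1]=D_l^2 .
\end{equation}

The symmetrized Dunkl kernel $\cF(x,y)={}_0\cF_0^{(\beta/2)}(x;y)$ is entire and symmetric in its two arguments. It satisfies $|\cF(x,y)|\le Ce^{C|x||y|}$ and, for a scalar $t$, both $\cF(tx,y)=\cF(x,ty)$ and $\cF(x+t,y)=e^{tp_1(y)}\cF(x,y)$. With $\cF_m$ its part of degree $m$ in each argument, a symmetric entire function has the Taylor expansion
\begin{equation}\label{taylor}
q(y)=\sum_{m\ge0}\big(\cF_m(y,D)q\big)(0).
\end{equation}
Let $\mathcal Z=\int_{\R^n}e^{-|y|^2/2}\omega(y)\,dy$. The Dunkl transform, with kernel $\mathcal Z^{-1}\cF(-ix,y)$, is unitary on symmetric functions in $L^2(\omega)$, preserves Schwartz functions and turns $\Delta$ into multiplication by $-|x|^2$. For real $\delta$ and $t>0$, the heat semigroup in $y$ on the set $\zeta=\delta+iy$, $y\in\R^n$, is
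\begin{equation}\label{heat}
(e^{-t\Delta/2}q)(z)=\frac{t^{-d/2}}{\mathcal Z}\int_{\R^n}e^{(p_2(z)+p_2(\zeta))/2t}\,\cF(-z/t,\zeta)\,q(\zeta)\,\omega(y)\,dy .
\end{equation}
For a symmetric polynomial $q$ this holds for all $z\in\mathbb C^n$.

The dualities of Desrosiers \cite{De} can be written as
\begin{equation}\label{dual}
F_N=e^{-\mathcal D}\prod_{j=1}^nP(\lambda_j),\qquad \mathcal D=\tfrac12\Delta\ \text{ (Gaussian)},\qquad \mathcal D=\Delta_1+a\sum_jD_j\ \text{ (chiral)}.
\end{equation}
Indeed $\mathcal G_x+\mathcal D_\lambda$ annihilates $\prod_{j,l}(\lambda_j-x_l)$. After symmetrizing over pairs, the singular first order terms of each operator cancel the second order terms of the other, and the terms with coefficient $a+1$ cancel by translation invariance.

\subsection{Soft edge variables}

For $w>m_1$ let $g_j=\sum_l(w-m_l)^{-j}$, and define
$$r=1,\quad E(w)=w+g_1\ \text{ (Gaussian)},\qquad r=1+g_1,\quad E(w)=wr^2+ar\ \text{ (chiral)}.$$
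The derivative $E'$ equals $1-g_2$, respectively $r^2-g_2(2wr+a)$. It is negative near $m_1$ and tends to $1$ at infinity. From now on $w$ denotes a zero of $E'$, and $E,r,g_j$ are evaluated there. Put
\begin{equation}\label{ugamma}
u_l=\frac{g_2^{-1/2}}{w-m_l},\qquad \gamma^3=\sum_lu_l^3-\eta,\qquad \eta=\frac32\int_0^1(1-\tau)\,\epsilon(\tau)\,d\tau,\qquad v_l^{(N)}=\frac{u_l}\gamma,
\end{equation}
where $\epsilon=0$ in the Gaussian case and $\epsilon(\tau)=(g_2w^2+a\tau)^{-1/2}$ in the chiral case. In the latter $\eta=g_2^{3/2}(3wr+2a)/r^3$.

Since $\sum u_l^2=1$ we have $\sum u_l^3\ge N^{-1/2}$. In the chiral case $g_2w^2\ge N$, so always $\epsilon\le\epsilon_*:=(N-1)^{-1/2}$. Thus for $N\ge9$ we have $\eta\le\frac45N^{-1/2}$, and
\begin{equation}\label{basic}
\gamma\le1,\qquad N^{-1/2}\le\sum_lu_l^3\le5\gamma^3,\qquad u_l\le2\gamma,\qquad \eta\le4\gamma^3,\qquad \epsilon_*\le6\gamma^3 .
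\end{equation}
Differentiation gives $E''(w)=2\gamma^3r^2g_2^{1/2}>0$, so the zero $w$ is unique.

The scaled variables and the scaled average are
\begin{equation}\label{scaled}
\lambda_j=E+r^2g_2^{-1/2}\gamma X_j,\qquad \hat F_N(X)=\frac{(r\gamma)^dF_N(\lambda)}{\prod_j\mathcal N(\lambda_j)},
\end{equation}
where
$$\mathcal N(\lambda_j)=P(w)e^{(\lambda_j-w)^2/2}\ \text{ (Gaussian)},\qquad \mathcal N(\lambda_j)=P(w)r^{-a}e^{g_1(\lambda_j/r-w)+\gamma^2X_j^2/2}\ \text{ (chiral)}.$$

\subsection{The scaled limit}

For $v_1\ge v_2\ge\dots\ge0$ with $\sum v_l^3<\infty$, let
$$\Phi_v(z)=e^{(1-\sum v_l^3)z^3/3}\prod_l(1+v_lz)e^{-v_lz+v_l^2z^2/2}.$$
If such sequences converge termwise with $\sum v_l^3$ bounded, then they converge in $\ell^4$, and so $\Phi_v$ converges locally uniformly. Let $\mathbb V$ be the set of such $v$ with $\sum v_l^3\le1$. It is compact for termwise convergence. From $|1+v_l(\delta+iy)|\le(1+v_l\delta)\exp\big(v_l^2y^2/2(1+v_l\delta)^2\big)$ we obtain
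\begin{equation}\label{decay}
|\Phi_v(\delta+iy)|\le e^{\delta^3/3}e^{-\delta y^2/(2+2\delta)}\qquad(v\in\mathbb V,\ \delta>0,\ y\in\R).
\end{equation}
Hence
$$\mathcal A_v(X)=\frac1{\mathcal Z}\int_{\R^n}\prod_{j=1}^n\Phi_v(\delta+iy_j)\,\cF(-X,\delta+iy)\,\omega(y)\,dy$$
is entire in $X$ and continuous in $v\in\mathbb V$. It is independent of $\delta>0$, by Cauchy's theorem in the centre of mass variable.

\begin{theorem}\label{T1}
Fix $\beta>0$ and $n\ge1$, and consider either ensemble. Let the source, and the parameter $a>-1$, depend on $N$ in any way.
\begin{itemize}
\item[(i)] If $v^{(N)}_l\to v_l$ for each $l$, then $v\in\mathbb V$ and $\hat F_N\to\mathcal A_v$ locally uniformly on $\mathbb C^n$.
\item[(ii)] The sequence $\hat F_N$ converges only if each $v_l^{(N)}$ does, and every $v\in\mathbb V$ occurs.
\end{itemize}
\end{theorem}

Since $0\le v^{(N)}_l\le2$, every sequence of sources has a subsequence to which (i) applies.

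\medskip\noindent{\it Proof.} We first check that $v\in\mathbb V$. Along a subsequence on which $\gamma$ is bounded below, $\eta/\gamma^3\to0$ and this is clear. If instead $\gamma\to0$, then for fixed $R$ and large $N$ we have $\sum_{l>R}u_l^3\ge N^{-1/2}(1-4R\gamma^2)^{3/2}\ge\eta$, and so $\sum_{l\le R}u_l^3\le\gamma^3$.

In the Gaussian case $g_2=1$, so $P(w+z)e^{-g_1z+z^2/2}=P(w)\Phi_{v^{(N)}}(\gamma z)$ and $\lambda-w=g_1+\gamma X$. Translating by $w$ in (\ref{dual}) and using (\ref{heat}) gives the exact formula
$$\hat F_N=\mathcal A_{v^{(N)}},\qquad v^{(N)}\in\mathbb V,$$
and (i) follows by continuity. The chiral case of (i) occupies \S\S\ref{s31}--\ref{s34}.

The Dunkl transform is injective, so $\mathcal A_v$ determines $\Phi_v$, whose zeros determine $v$. With compactness this gives the first claim of (ii). For the second it suffices, by a diagonal argument, to realize the dense set of finitely supported $v$ with $\sum v_l^3<1$. In the Gaussian case any positive $u_l$ with $\sum u_l^2=1$ arise from $m_l=-1/u_l$, so we may pad $v$ with equal entries until $\sum v_l^3=1$. The chiral case is done in \S\ref{s35}. \hfill$\square$

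\section{The chiral Gaussian ensemble with a source}

Throughout this section $N$ is large. Note from (\ref{basic}) that $N\gamma^2\to\infty$ and $\epsilon_*/\gamma=O(N^{-1/3})$.

\subsection{Reduction to a perturbed heat equation}\label{s31}

For $0\le t\le1$ put $r_t=1+tg_1$, $s=t/r_t$ and $\tau=g_2(2ws+as^2)$. Since $wr\ge N$ we have $w+as>0$, and so $\tau$ increases from $0$ to $1$. Define $f$ by
$$e^{-t\mathcal D}\prod_jP(\lambda_j)=r_t^{-na-d}\,e^{g_1p_1(\lambda)/r_t}\big(P(w)e^{-g_1w}\big)^nf(\tau,z),\qquad \lambda=r_t^2\big(w+as+g_2^{-1/2}z\big).$$
On symmetric functions $e^{-\xi p_1}\mathcal De^{\xi p_1}=\mathcal D+2\xi\sum_j\lambda_j\partial_j+\xi(na+d)+\xi^2p_1$. Using this with $\xi=g_1/r_t$, and $\epsilon(\tau)=g_2^{-1/2}/(w+as)$, we find
\begin{equation}\label{pde}
\partial_\tau f=-\tfrac12\big(\Delta+\epsilon(\tau)\Delta_1\big)f,\qquad f(0,z)=\prod_{j,l}(1+u_lz_j)e^{-u_lz_j}.
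\end{equation}
If we set $G_N(T,X)=\gamma^df(1-\gamma^2T,\gamma X)$ for $0\le T\le1$, then
\begin{equation}\label{FG}
\hat F_N(X)=e^{-\gamma^2p_2(X)/2}G_N(0,X).
\end{equation}
Although $\epsilon$ is small, the term $\epsilon\Delta_1$ can contribute at leading order. It is the origin of $\eta$ in (\ref{ugamma}).

\subsection{A weighted energy estimate}

In the imaginary directions (\ref{pde}) is a forward parabolic equation. For $\alpha\ge1$ and $\epsilon,\mu\ge0$ consider, in the variables $y\in\R^n$,
$$\mathcal L=\frac12\sum_jD_j(\alpha+i\epsilon y_j)D_j+i\mu\sum_jD_j,\qquad W=\prod_j\Big(1+\frac{y_j^2}{Lb}\Big)^{-L},\qquad\|\phi\|_b^2=\int|\phi|^2W\omega\,dy .$$
Here $L=N(1+\delta\gamma^2/2)$, and $\delta>0$ is a small absolute constant. Each $\phi$ below is a polynomial of degree at most $N$ in each variable, times $e^{i\xi p_1(y)}$ with $\xi$ real. This class is preserved by the $D_j$. As $L-N\to\infty$, all integrals converge and we may integrate by parts.

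Put $h_j=y_j/(b+y_j^2/L)$, so that $\partial_jW=-2h_jW$ and $\partial_bW=b^{-1}W\sum_jy_jh_j$. If $\phi$ and $b$ depend on time, one integration by parts gives
\begin{equation}\label{energy}
\frac{d}{d\tau}\|\phi\|_b^2\le\sum_j\int\Big(-\alpha|D_j\phi|^2+2q_j|D_j\phi||\phi|+\frac{\dot b}{b}y_jh_j|\phi|^2\Big)W\omega\,dy+2\|\dot\phi-\mathcal L\phi\|_b\|\phi\|_b,
\end{equation}
where
\begin{equation}\label{q}
q_j^2=\alpha^2h_j^2+(\epsilon y_jh_j+\mu)^2\le\big(\max(\alpha^2/b,\epsilon^2L)+2\epsilon\mu\big)y_jh_j+\mu^2 .
\end{equation}

\begin{proposition}\label{P1}
Let $\mu=\delta/\gamma$, $\sigma=1-\tau$ and $\phi(\tau,y)=f(\tau,\mu\sigma+iy)$. There is a function $b(\tau)\ge\sigma+\delta\gamma^2/2$ such that
$$\|\phi(\tau,\cdot)\|_{b(\tau)}^2\le C\gamma^{-d}e^{-n\mu^2\sigma}\qquad(0\le\tau\le1).$$
\end{proposition}

\noindent{\it Proof.} By (\ref{pde}), $\dot\phi=\mathcal L\phi$ with $\alpha=1+\epsilon\mu\sigma$. Define $b$ by
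$$\dot b=-\max(\alpha,\epsilon^2Lb)-2\epsilon\mu b,\qquad b(0)=1+2\mu\eta+\delta\gamma^2 .$$
While $b>0$ we have $\dot b\le-1$, and hence $b\le\sigma+9\delta\gamma^2$. Also $\epsilon^2L\le1+\delta\gamma^2$, so $\epsilon^2Lb-1\le11\delta\gamma^2-\tau$. Therefore
$$-\dot b\le1+3\epsilon\mu\sigma+(11\delta\gamma^2-\tau)_++18\epsilon\mu\delta\gamma^2 .$$
The second term has integral $2\mu\eta$ over $[0,1]$, and the last two have integral at most $200\delta^2\gamma^4$. For small $\delta$ this gives $b\ge\sigma+\delta\gamma^2/2$ on $[0,1]$.

The first two terms of the integrand in (\ref{energy}) sum to at most $q_j^2|\phi|^2/\alpha$. By (\ref{q}) and the choice of $\dot b$, we get $\frac d{d\tau}\|\phi\|_b^2\le n\mu^2\|\phi\|_b^2$. It remains to treat $\tau=0$.

By (\ref{basic}),
$$\sum_l\frac{u_l^2}{(1+\mu u_l)^2}\le1-2\mu\sum_lu_l^3+3\mu^2\sum_lu_l^4\le1-2\mu\eta-2\delta\gamma^2+30\delta^2\gamma^2\le\frac N{Lb(0)},$$
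and $\prod_l(1+\mu u_l)e^{-\mu u_l}\le Ce^{-\mu^2/2}$. The inequality of arithmetic and geometric means now gives $|\phi(0,y)|^2\le Ce^{-n\mu^2}\prod_j(1+y_j^2/Lb(0))^N$. Replacing $y$ by $y/\gamma$,
$$\|\phi(0,\cdot)\|_{b(0)}^2\le C\gamma^{-d}e^{-n\mu^2}\int\prod_j\Big(1+\frac{y_j^2}{4N\gamma^2}\Big)^{-\delta N\gamma^2/2}\omega\,dy .$$
The integral is decreasing in $N\gamma^2$, and finite once $N\gamma^2$ is large. \hfill$\square$

\subsection{Bounds for complex arguments}

\begin{proposition}\label{P2}
The functions $G_N$ are uniformly bounded and equicontinuous on each compact subset of $[0,\frac12]\times\mathbb C^n$, for $N$ large.
\end{proposition}

\noindent{\it Proof.} Fix $T_0\in[0,\frac12]$ and $t_0=\delta/32$. For $0\le t\le t_0$ let $T=T_0+t_0-t$ and $\phi(t,y)=G_N(T,\delta T+iy)$. Then $\partial_t\phi=\mathcal L\phi$, with $(\alpha,\epsilon,\mu)$ replaced by $(1+\epsilon'\delta T,\epsilon',\delta)$, where $\epsilon'=\gamma\epsilon\to0$. We take $b=\delta/2-8t$. Proposition \ref{P1}, rescaled, gives $\|\phi(0,\cdot)\|_b\le C$.

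For a word $J=(j_1,\dots,j_m)$ let $\phi_J=D_{j_1}\cdots D_{j_m}\phi$, and let $I_m=\sum_J\|\phi_J\|_b^2$, summed over words of length $m$. By (\ref{comm}),
$$\partial_t\phi_J-\mathcal L\phi_J=\tfrac i2\epsilon'(D_{j_1}+\dots+D_{j_m})\phi_J .$$
In (\ref{energy}) use $2q_j|D_j\phi_J||\phi_J|\le\frac12|D_j\phi_J|^2+2q_j^2|\phi_J|^2$ and $2q_j^2\le8y_jh_j/b+2\delta^2$. The last term of (\ref{energy}) is at most $\frac14\sum_j\|D_j\phi_J\|_b^2+\epsilon'^2m^2\|\phi_J\|_b^2$. Thus
$$\dot I_m\le-\tfrac14I_{m+1}+(C+\epsilon'^2m^2)I_m .$$
Given $\rho>0$, let $c_0=1$ and $c_m/c_{m-1}=\min\big(1/(8m),\rho^2/(t_0m^2)\big)$. Once $\epsilon'^2\rho^2\le1/8$ we have $mc_m+\epsilon'^2m^2tc_m\le c_{m-1}/4$. Hence every partial sum $\Sigma$ of $\sum_mc_mt^mI_m$ satisfies $\dot\Sigma\le C\Sigma$. At $t=t_0$, where $b=\delta/4$, it follows that
\begin{equation}\label{Im}
I_m^{1/2}\le C_\rho\,m!\,\rho^{-m}\qquad(m\ge0).
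\end{equation}

To pass to pointwise bounds, fix $t=t_0$ and put $\psi(x)=\mathcal Z^{-1}x^{-d/2}\int\phi_Je^{-|y|^2/2x}\omega\,dy$ for $0<x\le\delta/8$. Then $\psi(0+)=\phi_J(0)$, and $\psi^{(l)}$ is obtained on replacing $\phi_J$ by $(\Delta/2)^l\phi_J$. Since $W\ge e^{-|y|^2/b}$, the Cauchy--Schwarz inequality gives $|\psi^{(l)}(x)|\le Cx^{-d/4}\|\Delta^l\phi_J\|_b$. Taylor's formula about $\delta/8$, with integral remainder of a fixed order $l_0>d/4$, yields
$$|\phi_J(0)|\le C\sum_{l\le l_0}\|\Delta^l\phi_J\|_b\le C_\rho\,(m+2l_0)!\,\rho^{-m}.$$
By Cauchy's inequalities the coefficients of the polynomial $\cF_m(y,\cdot)$ have total modulus at most $C(C|y|)^m/m!$. So (\ref{taylor}) bounds $\phi(t_0,y)$ for complex $y$ with $|y|\le c\rho$, and $\rho$ is arbitrary. Equicontinuity follows from Cauchy's inequalities and $\partial_TG_N=\frac12(\Delta+\epsilon'\Delta_1)G_N$. \hfill$\square$

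\subsection{Identification of the limit}\label{s34}

We now prove Theorem \ref{T1}(i) in the chiral case. By Proposition \ref{P2} we may pass to a subsequence along which $\gamma\to\gamma_\infty$ and $G_N\to G$ locally uniformly. By (\ref{FG}), we must show that $G(0,X)=e^{\gamma_\infty^2p_2(X)/2}\mathcal A_v(X)$.

For $\tau<1$ make the Appell transformation
$$f(\tau,z)=\sigma^{-d/2}e^{-p_2(z)/2\sigma}\,\Psi(\tau,\zeta),\qquad\zeta=\gamma z/\sigma .$$
The set $z\in\mu\sigma+i\R^n$ becomes $\zeta=\delta+iy$, $y\in\R^n$. In Proposition \ref{P1} the weight is at least $e^{-|{\rm Im}\,z|^2/\sigma}$, and therefore
\begin{equation}\label{L2}
\int|\Psi(\tau,\delta+iy)|^2\omega(y)\,dy\le C .
\end{equation}
With all operators acting in $\zeta$, equation (\ref{pde}) becomes
$$\partial_\tau\Psi=-\frac{\gamma^2}{2\sigma^2}\Delta\Psi-\frac{\epsilon\sigma}{2\gamma^3}p_3\Psi-\frac{\epsilon\gamma}{2\sigma}\Delta_1\Psi+\frac\epsilon\gamma\Big(\sum_j\zeta_j^2D_j+\frac14(\Delta_1p_2)\Big)\Psi .$$
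We remove the second term by setting
$$\tilde\Psi=e^{-\theta p_3(\zeta)/3}\Psi,\qquad\theta(\tau)=\frac3{2\gamma^3}\int_\tau^1(1-\tau')\epsilon(\tau')\,d\tau'\le\frac{\epsilon_*\sigma^2}{\gamma^3}\le6 .$$
Since $\theta(0)=\eta/\gamma^3$, the initial value of $\tilde\Psi$ is exactly $\prod_j\Phi_{v^{(N)}}(\zeta_j)$.

Use as time $s=\gamma^2/\sigma-\gamma^2\in[0,\infty)$, so that $ds=\gamma^2\sigma^{-2}d\tau$. Then $\partial_\tau\tilde\Psi+\frac12\gamma^2\sigma^{-2}\Delta\tilde\Psi$ is a combination of fixed polynomials in $\zeta_j,D_j$ applied to $\tilde\Psi$, with coefficients
$$O\Big(\frac{\gamma^2\theta}{\sigma^2}+\frac{\epsilon\gamma}\sigma+\frac\epsilon\gamma\Big)=O\big((1+s)N^{-1/3}\big).$$
Let $\psi(y)$ be symmetric, smooth and compactly supported, and let $(\cdot,\cdot)$ be the pairing in $L^2(\omega)$. Moving all operators onto $\psi$ and using (\ref{L2}), we find for bounded $s$ that
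$$(\tilde\Psi|_s,\psi)=(\tilde\Psi|_0,\psi)+\frac12\int_0^s(\tilde\Psi|_{s'},\Delta_y\psi)\,ds'+O(N^{-1/3}).$$
Along a further subsequence, $\tilde\Psi|_s$ therefore converges weakly in $L^2_{\rm loc}(\omega)$ for every $s$. The limit $\Psi_\infty$ is a weak solution of the heat equation with initial value $\prod_j\Phi_v(\zeta_j)$.

For fixed $s>0$ we have $\theta\le\epsilon_*\gamma/s^2\to0$. So $\Psi_\infty$ is also the weak limit of $\Psi$, and it satisfies (\ref{L2}). The weak equation then extends to Schwartz test functions, and the Dunkl transform shows that $\Psi_\infty|_s=e^{-s\Delta/2}\prod_j\Phi_v(\zeta_j)$.

Finally, $G_N(T,X)=T^{-d/2}e^{-p_2(X)/2T}\Psi|_s(X/T)$ with $s=1/T-\gamma^2$. Let $0<T\le\frac12$ and $\tau=1-\gamma_\infty^2T$. By (\ref{heat}),
$$G(T,X)=\frac{\tau^{-d/2}}{\mathcal Z}e^{\gamma_\infty^2p_2(X)/2\tau}\int e^{Tp_2(\zeta)/2\tau}\cF(-X/\tau,\zeta)\prod_j\Phi_v(\zeta_j)\,\omega(y)\,dy$$
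for $X\in\delta T+i\R^n$, and so for all $X$ by analyticity. Letting $T\to0$, with (\ref{decay}) for domination, completes the proof. \hfill$\square$

\subsection{Sources of finite rank}\label{s35}

Put $M=N+a$. With no source, the quantities $w,r,\gamma,E$ take the values
$$w_0=\sqrt{NM},\qquad r_0=1+\sqrt{N/M},\qquad\gamma_0=N^{-1/6}r_0^{-2/3},\qquad E_0=(\sqrt M+\sqrt N)^2 .$$
Let $\ell=\sqrt M/\gamma_0$, $\varsigma=r_0^2\sqrt M\gamma_0$ and $\mathcal N_0(\lambda)=w_0^Nr_0^{-a}e^{(1-1/r_0)\lambda-N}$.

\begin{corollary}\label{C1}
Fix reals $s_1\le\dots\le s_R$, and put $\varphi(z)=e^{z^3/3}\prod_l(z+s_l)$. Let $m_l=w_0-\ell s_l$ for $l\le R$, let $m_l=0$ for $l>R$, and let $\lambda_j=E_0+\varsigma X_j$. For any sequence $a>-1$, locally uniformly in $X$,
$$\lim_{N\to\infty}\Big(\frac{w_0}\ell\Big)^{nR}\frac{(r_0\gamma_0)^dF_N(\lambda)}{\prod_j\mathcal N_0(\lambda_j)}=\frac1{\mathcal Z}\int_{\R^n}\prod_j\varphi(\delta+iy_j)\,\cF(-X,\delta+iy)\,\omega(y)\,dy .$$
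\end{corollary}

\noindent{\it Proof.} Let $w=w_0+\ell\zeta$ vary, with $\zeta>-s_1$. Locally uniformly,
$$r=1+N/w+\ell^{-1}\Big(\sum_l(\zeta+s_l)^{-1}+o(1)\Big).$$
With no source $E(w)=E_0+(w-w_0)^2/w$. Also $\ell^2/w_0=\varsigma$ and $2w_0r_0+a=\varsigma\ell$. Hence $E(w)=E_0+\varsigma(\varphi'(\zeta)/\varphi(\zeta)+o(1))$. Let the strictly convex function $\varphi'/\varphi$ have its minimum $X_*$ at $\zeta_*$, and put $c_*^3=1+\sum_l(\zeta_*+s_l)^{-3}$. At the critical point of $E$ we then have $\zeta\to\zeta_*$, $Mg_2\to1$ and $\gamma/\gamma_0\to c_*$. So the limit $v$ satisfies
\begin{equation}\label{vfin}
v_l=\frac1{c_*(\zeta_*+s_l)}\quad(l\le R),\qquad v_l=0\quad(l>R),\qquad\Phi_v(c_*z)=\frac{\varphi(\zeta_*+z)}{\varphi(\zeta_*)}e^{-X_*z},
\end{equation}
and the variable of (\ref{scaled}) is $(X-X_*)/c_*+o(1)$.

To compare normalizations, consider $N\log w-a\log r+(1-1/r)\lambda_j-(r-1)w$ as a function of independent $w$ and $r$. Its partial derivatives are $1+N/w-r$ and $(\lambda_j-wr^2-ar)/r^2$. Along the curve $r=1+N/w$, from $w_0$ to the critical point, it changes by $\int_0^{\zeta_*}(\zeta^2-X_j)\,d\zeta+o(1)$. The remaining change in $r$ contributes $O(\varsigma/\ell)=o(1)$. Therefore
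$$\mathcal N(\lambda_j)\sim\mathcal N_0(\lambda_j)(\ell/w_0)^R\varphi(\zeta_*)e^{-\zeta_*X_j}.$$
By Theorem \ref{T1}(i) the limit is $c_*^{-d}\varphi(\zeta_*)^ne^{-\zeta_*p_1(X)}\mathcal A_v((X-X_*)/c_*)$, which by (\ref{vfin}) is the stated integral. \hfill$\square$

\medskip
Every $v_1\ge\dots\ge v_R>0$ with $\sum v_l^3<1$ arises in (\ref{vfin}). Take $c_*^{-3}=1-\sum v_l^3$ and $\zeta_*=\frac12c_*^2\sum v_l^2$, and solve for the $s_l$. This finishes the proof of Theorem \ref{T1}(ii).

The limit in Corollary \ref{C1} is, up to a constant, the incomplete multivariate Airy function of \cite{DL2}. For $n=1$ and fixed $a$ we have $\ell\sim(2N)^{2/3}$ and $\varsigma\sim2(2N)^{1/3}$. Stirling's formula then shows that $e^{-\lambda/2}F_N(\lambda)$, divided by $N!\,2^{-a}(2N)^{-1/3}(4/N)^{R/3}$, tends to (\ref{inc}). This is the prediction of \cite[\S6.2]{Fo}. (In the constant $D_p^{(2)}$ given there for $R=1$, the factor $p!$ should read $(p-1)!$.)

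\section{Non-Gaussian matrices with a source: real, complex or real quaternion entries}

\subsection{The scaled limit}\label{s41}

Let $\beta\in\{1,2,4\}$ and $n\ge2$. Let $H$ and $S$ be Hermitian with real, complex or real quaternion entries accordingly, with $S$ deterministic. In the \emph{Wigner class} they are $N\times N$, the source is the spectrum of $S$, and the $x_l$ are the eigenvalues of $H+S$. In the \emph{chiral class} they have zero diagonal blocks and upper right blocks $\mathsf H,\mathsf S$ of size $M\times N$, with $a=M-N\ge0$. The source is then the spectrum of $\mathsf S^\dagger\mathsf S$, and the $x_l$ are the eigenvalues of $(\mathsf H+\mathsf S)^\dagger(\mathsf H+\mathsf S)$.

We assume that the entries $H_{il}$, $i\le l$, are independent and centred. For each off-diagonal entry outside the zero blocks, the $\beta$ real components are uncorrelated and have variance $1/\beta$. We also assume
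\begin{equation}\label{mom}
\langle|H_{il}|^{2n}\rangle\le C\quad(i<l),\qquad\langle|H_{ii}|^n\rangle\le C .
\end{equation}
These are the orders to which the entries occur in a product of $n$ determinants. Gaussian entries, with $\langle H_{ii}^2\rangle=k$ in the Wigner class, give the ensembles of Section 2. We write $\hat F_N^H$ for (\ref{scaled}) formed from $H$, and keep $\hat F_N$ for the Gaussian average.

In the Wigner class let $U=(w-S)^{-1}$. In the chiral class, with $\Pi_1,\Pi_2$ the projections on the two blocks, let
$$U=(w_1\Pi_1+w_2\Pi_2-S)^{-1},\qquad w_1=\sqrt{(r-wg_2)/g_2},\qquad w_2=w/w_1 .$$
Define
\begin{multline*}
\mathcal K_N=\sum_i\big(\langle H_{ii}^2\rangle-k\big)U_{ii}^2\\
+\sum_{i<l}\Big\{\big(\langle|H_{il}|^4\rangle-1-k\big)U_{ii}^2U_{ll}^2+4U_{ii}U_{ll}\,{\rm Re}\big(\langle H_{il}|H_{il}|^2\rangle U_{li}\big)\Big\},
\end{multline*}
where in the chiral class only the terms with $i\le M<l$ are kept.

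\begin{theorem}\label{T2}
Consider either class, with any $S$ and $a$ such that $\gamma\to0$. Then $\mathcal K_N$ is bounded and, locally uniformly on $\mathbb C^n$,
$$\hat F_N^H-e^{\binom n2\mathcal K_N}\hat F_N\to0 .$$
In particular, if $v^{(N)}\to v$ termwise, then $e^{-\binom n2\mathcal K_N}\hat F_N^H\to\mathcal A_v$.
\end{theorem}

For identically distributed entries and diagonal $S$, the Wigner class has $\mathcal K_N\to\langle H_{11}^2\rangle-k+\frac12(\langle|H_{12}|^4\rangle-1-k)$, whatever the source.

The condition $\gamma\to0$ is equivalent to $u_1\to0$, which in the Wigner class reads $w-m_1\to\infty$. It cannot be dropped. If $S={\rm diag}(m_1,0,\dots,0)$ and $m_1\to\infty$ fast enough, then
$$\hat F_N^H\to e^{-p_2(1+X)/2}\Big\langle\prod_j(X_j+2-H_{11})\Big\rangle,$$
and even up to a constant factor this determines the first $n$ moments of $H_{11}$.

\medskip
For the proof we record some properties of the positive matrix $U$. In the chiral class, $E'(w)=0$ reads $(r-wg_2)^2=g_2(w^2g_2+a)$, and it gives $g_1\le wg_2\le r/2$. Hence $r\le2$, $\frac12\le w_1^2g_2\le1$ and $w_2\le w_1$. The diagonal blocks of $U$ are $w_2(w-\mathsf S\mathsf S^\dagger)^{-1}$ and $w_1(w-\mathsf S^\dagger\mathsf S)^{-1}$, and its upper right block is $\mathsf S(w-\mathsf S^\dagger\mathsf S)^{-1}$. So the matrices $B_i=U^{1/2}\Pi_iU^{1/2}$, whose sum is $U$, satisfy
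\begin{equation}\label{B}
\tr B_1=w_2g_1+a/w_1,\qquad\tr B_2=w_1g_1,\qquad\tr B_1^2=\tr B_2^2=1-\tr B_1B_2 .
\end{equation}
The non-zero eigenvalues of $B_2$ lie in $[u_l/\sqrt2,u_l]$. Those of $B_1$ are at most $u_l$, apart from $a$ further eigenvalues $1/w_1\le u_N\le N^{-1/2}$, for which $a/w_1^2\le1$. In view of (\ref{basic}), in both classes
\begin{equation}\label{U}
c\gamma^3\le\tr U^3\le C\gamma^3,\qquad\nu:=\tr U^2=\begin{cases}1&\text{(Wigner)},\\2&\text{(chiral)}.\end{cases}
\end{equation}
We write $J=\Pi_1-\Pi_2$ and $B=B_1-B_2$, and $\|\cdot\|_p$ for Schatten norms.

\subsection{A duality formula}

Let $\mathcal Y$ be the space, of real dimension $d$, of $n\times n$ Hermitian matrices with quaternion, complex or real entries, for $\beta=1,2,4$ respectively. Quaternion matrices are represented by complex self-dual matrices of twice the size. For these, and for their tensor products with real matrices, traces, determinants and singular values count each Kramers pair once.

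Attach $2n$ Grassmann generators $\chi_\alpha$ to each row index, or \emph{site}, of $H$. Let $\mathcal M$ be in the complex span of the tensor products of $\mathcal Y$ with Hermitian matrices of the type of $S$. Define $[\mathcal M]=\bar\psi\mathcal M\psi$ with $\chi=(\psi,\bar\psi)$ if $\beta=2$. Otherwise define $[\mathcal M]=\frac12\chi^T\mathcal J\mathcal M\chi$, with $\mathcal J$ the symplectic unit of the quaternion factor. The Berezin integral gives $\int e^{[\mathcal M]}=\det\mathcal M$.

For a Gaussian matrix $H^{\rm G}$ we have the Hubbard--Stratonovich identities (cf.\ \cite{BH1,Sh1,Sh2})
\begin{equation}\label{HS}
\langle e^{-[1\otimes H^{\rm G}]}\rangle=\langle e^{[iY\otimes1]}\rangle\ \text{ (Wigner)},\qquad\langle e^{-[1\otimes H^{\rm G}]}\rangle=\langle e^{[A\otimes J+iY\otimes1]}\rangle\ \text{ (chiral)}.
\end{equation}
Here $A,Y\in\mathcal Y$ have density $(2\pi)^{-d/2}e^{-\tr Y^2/2}$ in the first case and $\pi^{-d}e^{-\tr A^2-\tr Y^2}$ in the second. Indeed, write $[Y\otimes1]=\tr YQ$ and $[Y\otimes\Pi_i]=\tr YQ_i$, with $Q,Q_i$ of the symmetry type of $\mathcal Y$. Then both sides of (\ref{HS}) equal $e^{-\tr Q^2/2}$, respectively $e^{-\tr Q_1Q_2}$.

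For general entries define $V$ by
$$\langle e^{-[1\otimes H]}\rangle=e^V\langle e^{-[1\otimes H^{\rm G}]}\rangle .$$
Thus $V$ is the sum over entries of the differences of cumulant generating functions. These terminate by nilpotency, and involve only the moments (\ref{mom}).

Let $\Lambda={\rm diag}(\lambda_j)$ and $Z=(1+iY)/\gamma$. We write each determinant as a Berezin integral and apply (\ref{HS}). The integrand in $A,Y$ is a polynomial times a Gaussian, so complex translations are allowed. In the Wigner class put $\Xi=\Lambda-E$, and substitute $iY\mapsto Z-g_1-\Xi$. In the chiral class start from
$$\prod_l(\lambda-x_l)=(rw_1)^{-a}\det\Big(rw_1\Pi_1+\frac\lambda{rw_1}\Pi_2-S-H\Big).$$
Here $rw_1=w_1+\tr B_2$ and $E/(rw_1)=w_2+\tr B_1$. Put $\Xi=(\Lambda-E)/(rw_1)$, and substitute $A+iY\mapsto Z+A-\tr B_2$ and $-A+iY\mapsto Z-A-\tr B_1-\Xi$. Note that $\det U^{-1}=w_1^aP(w)$ and $(\tr B_1+\Xi_{jj})\tr B_2=g_1(\lambda_j/r-w)$.

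In both classes $\Xi=O(\gamma)$ for bounded $X$, and the result is
\begin{equation}\label{rep}
\hat F_N^H(X)=\kappa\int\mathcal W\,\mathcal I_V\,dA\,dY,
\end{equation}
where, with $K=Z\otimes U+A\otimes B$ and with $U$ also standing for $1\otimes U$ inside $[\,\cdot\,]$,
$$\mathcal W=\exp\Big(-\tr K+\frac\nu2\tr Z^2-\tr A^2-\tr(Z+A)\Xi\Big),\qquad\mathcal I_V=(\det U)^n\int e^{[U^{-1/2}(1+K)U^{-1/2}]+V}.$$
In the Wigner class $A$ is absent and $\kappa=(2\pi)^{-d/2}$. In the chiral class $\kappa=(r/\pi)^de^{-\gamma^2p_2(X)/2}$. Setting $V=0$ gives $\hat F_N$.

Let $\mathsf R$ be the positive matrix by which $1\otimes U^{1/2}$ acts on the generators; for $\beta=2$ it acts on $\bar\psi$ by the complex conjugate. Call a covariance $\cC=\mathsf R\,\Gamma\,\mathsf R^T$ \emph{admissible} if $\Gamma$ is antisymmetric and $\|\Gamma\|\le2$. Let $\E_\cC$ be the Grassmann average given by Wick's rule, with $\E_\cC\chi_\alpha\chi_{\alpha'}=\cC_{\alpha\alpha'}$. If $\|(1+K)^{-1}\|\le2$, then
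\begin{equation}\label{wick}
\mathcal I_V=\det(1+K)\,\E_\cC e^V,
\end{equation}
where $\cC$ is admissible and $\Gamma$ is $(1+K)^{-1}$ written in antisymmetric form. Let $\cC_0$ correspond to $K=0$. The following is proved in the Appendix.

\begin{proposition}\label{P3}
Uniformly over admissible $\cC$,
$$\E_\cC V=O(1),\qquad\E_\cC e^V=e^{\E_\cC V}+O(\|U\|^{1/2}),\qquad\E_\cC V=\binom n2\mathcal K_N+O\big(\|U\|+\|\cC-\cC_0\|_2\big).$$
\end{proposition}

\subsection{Proof of Theorem \ref{T2}}

Fix $A$ and $Y$. By (\ref{U}) we have $\|U\|=O(\gamma)$ and $\|K\|_3=O(1)$. The Hermitian part of $K$ is at least $-\|A\|\|U\|$, so (\ref{wick}) applies for large $N$. H\"older's inequality gives $\|\cC-\cC_0\|_2\le C\|\mathsf R\|_6^2\|K\|_6=O(\gamma)$. By Proposition \ref{P3}, $\mathcal K_N$ is bounded and
$$\mathcal I_V=\mathcal I_0\big(e^{\binom n2\mathcal K_N}+o(1)\big),$$
with an error independent of $X$. The theorem follows from (\ref{rep}) by dominated convergence, once we show that for bounded $X$ and large $N$
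\begin{equation}\label{dom}
|\mathcal W\mathcal I_V|+|\mathcal W\mathcal I_0|\le Ce^{-c\tr Y^2-c\|A\|}.
\end{equation}

Let $U'=U(1+U/\gamma)^{-1}$, and form $B_i',B'$ from $U'$ as before. Then
$$U^{-1/2}(1+K)U^{-1/2}=U'^{-1/2}(1+K')U'^{-1/2},\qquad K'=i\gamma^{-1}Y\otimes U'+A\otimes B'.$$
In the chiral class $1+K'$ may be singular. However, a complex antisymmetric matrix is unitarily congruent to a direct sum of antisymmetric $2\times2$ blocks whose entries are its singular values. In the corresponding generators, $\mathcal I_V$ is an affine function of each singular value $t_i$ of $1+K'$. So $|\mathcal I_V|$ does not decrease if every $t_i<\frac12$ is replaced by a suitable choice of $\pm\frac12$. After this replacement the covariance is admissible, and Proposition \ref{P3} gives
$$|\mathcal I_V|+|\mathcal I_0|\le C\det(1+U/\gamma)^n\prod_i\max(t_i,\tfrac12).$$

Let $\mathsf g(x)=x_+-\log(1+x_+)$, a non-decreasing function. For $x\ge0$ we have $\log\max(x,\frac14)\le x-1-\mathsf g(x-1)$. Apply this with $x=t_i^2$, and use $(1+K')^\dagger(1+K')-1\ge2A\otimes B'$. Use also $\det(1+U/\gamma)\le C\exp(\tr U/\gamma-\nu/2\gamma^2)$. The logarithm of the left side of (\ref{dom}) is then at most
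\begin{multline*}
C+C\|Y\|-\frac{\nu-\tr U'^2}{2\gamma^2}\tr Y^2\\
+C\gamma\|A\|+\tr A\,\tr(B'-B)-\big(1-\tfrac12\tr B'^2\big)\tr A^2-\tfrac12\tr\mathsf g(2A\otimes B').
\end{multline*}
By (\ref{U}), $\nu-\tr U'^2\ge c\tr U^3/\gamma\ge c\gamma^2$. This gives the decay in $Y$, and settles the Wigner class.

In the chiral class, (\ref{B}) says that $\tr JU^2=0$. Since $U-U'=U^2/\gamma-U^2U'/\gamma^2$, it follows that $\tr(B'-B)=O(\gamma)$. Put $\varpi=\tr B_1'B_2'\ge0$. Then $\tr B'^2=\tr U'^2-4\varpi$, so $1-\frac12\tr B'^2\ge2\varpi$. This proves (\ref{dom}) when $\varpi\ge\frac14$.

Suppose that $\varpi<\frac14$. Since $\|U-U'\|_2\le\|U\|_3^2/\gamma\to0$, (\ref{B}) shows that $\tr B'B_1'$ and $-\tr B'B_2'$ are both $1-2\varpi+o(1)\ge\frac13$. As $B_i'\ge0$ and $\|B_i'\|_2\le\sqrt2$, the positive and negative parts of $B'$ each have Hilbert--Schmidt norm at least $\frac15$. Now $\mathsf g(tx)\ge t^2\mathsf g(x)$ for $0\le t\le1$, and therefore $\tr\mathsf g(2A\otimes B')\ge\frac1{25}\mathsf g(2\|A\|)$. This proves (\ref{dom}) in the remaining case. \hfill$\square$

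\subsection{Related work and future problems}

With no source, soft edge limits of products in the classical $\beta$-ensembles were found in \cite{DL1}. The Gaussian ensemble with a source of finite or slowly growing rank, of which finitely many eigenvalues are critical, is treated in \cite{DL2}. The Gaussian case of Theorem \ref{T1} rests on the same duality, and what it adds is the choice of variables which makes one statement cover every source. For $\beta=2$, determinantal formulas with a general source go back to Br\'ezin and Hikami \cite{BH2}, and deformations of the Airy kernel by many parameters were studied by Borodin and P\'ech\'e \cite{BP}. For $n=1$ the chiral case of (\ref{dual}) is the rectangular finite free heat flow of \cite{CM}.

For non-Gaussian entries and no source, K\"osters found the edge limit with $n=2$ for Wigner and sample covariance matrices \cite{Ko1,Ko2}, including the fourth cumulant factor. Shcherbina treated even $n$ and complex entries by Grassmann integration, in the bulk for Wigner matrices \cite{Sh1}, and in the bulk and at the edge for sample covariance matrices \cite{Sh2}. We start from the same cumulant expansion, but estimate $V$ as an operator instead of introducing auxiliary fields for each cumulant. The use of Fock space to bound Grassmann averages is a form of the Gram estimates of constructive field theory \cite{Sa}. Weighted $L^2$ estimates of the kind used in Section 3 are a standard tool for heat kernels \cite{Da}.

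Our arguments give no rate of convergence. They also do not treat the bulk, the hard edge, interior edges, or non-integer powers of the characteristic polynomial. Since the proof of Proposition \ref{P3} makes no use of the edge condition beyond a bound on $\tr U^2$, it may be of use for the first three of these.

\appendix
\section{Grassmann averages}

Here we prove Proposition \ref{P3}. Put $u=\|U\|$ and $b_i=U_{ii}$, so that $b_i\le u\le\sqrt2$ and $\sum b_i^2\le2$. The off-diagonal entries of $H$ and $H^{\rm G}$ have the same first two moments, and the diagonal entries have the same mean. Hence $V$ is a sum of boundedly many expressions of the forms
$$\text{(a)}\ \ \sum_ic_i\theta_i,\quad\deg\theta\ge4\text{ even},\qquad\qquad\text{(b)}\ \ \sum_{i\ne l}c_{il}\theta_i\theta'_l,\quad\deg\theta=\deg\theta'\ge3 .$$
Here the coefficients are bounded, and $\theta_i$ is a fixed monomial in the generators at site $i$.

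\medskip\noindent{\it Fock representation.} Write $\cC_{\alpha\alpha'}=(f_\alpha,f'_{\alpha'})$, where $f_\alpha=\mathsf Re_\alpha$, $f'_\alpha=\Gamma\mathsf R^Te_\alpha$, and the inner product is antilinear in its first argument. The Gram matrix of the $f_\alpha$ is $\mathsf R^2$, and that of the $f_\alpha'$ is at most $4(\mathsf R^T)^2$. So both have norm at most $4u$ and bounded Hilbert--Schmidt norm. Let $\mathsf c_{il}$ be the largest modulus of an entry, between sites $i$ and $l$, of $\cC$ or of these two matrices. Then
$$\mathsf c_{il}=\mathsf c_{li}\le4(b_ib_l)^{1/2},\qquad\sum_{i,l}\mathsf c_{il}^2\le C .$$

On fermionic Fock space with vacuum $\Omega$, the operators $\mathsf a(f_\alpha)+\mathsf a^*(f'_\alpha)$ anticommute, because $\cC$ is antisymmetric. They therefore represent the generators $\chi_\alpha$, and by Wick's theorem $\E_\cC$ is the vacuum expectation. A generator at site $i$ has norm at most $3b_i^{1/2}$.

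If $\theta$ is cubic and $\Theta=\sum_lc_l\theta_l$ has bounded coefficients, then
\begin{equation}\label{Theta}
\|\Theta\|^2\le\|\Theta\Theta^*+\Theta^*\Theta\|\le C\sum_{i,l}\mathsf c_{il}b_ib_l\le C,
\end{equation}
because each term in the anticommutator of two cubic monomials contains one contraction.

\medskip\noindent{\it Removing a generator.} Call an operator \emph{small} if it has zero vacuum expectation and, for every $m$, norm at most $C\sqrt{u(m+1)}$ on vectors with at most $m$ particles. Let $\chi_i=\mathsf a(f_i)+\mathsf a^*(f_i')$ be one generator from each site. Let $W_i$ be odd polynomials in the generators, of bounded degree, with $\sum\|W_i\|^2\le C$. Then
\begin{equation}\label{step}
\sum_i\chi_iW_i=\sum_i\{\mathsf a(f_i),W_i\}+\sum_i\big(\mathsf a^*(f'_i)W_i-W_i\mathsf a(f_i)\big).
\end{equation}
The last sum is small. Indeed $\sum_i\|\mathsf a(f_i)\xi\|^2\le4um\|\xi\|^2$ when $\xi$ has at most $m$ particles, and likewise for $f_i'$. We apply the Cauchy--Schwarz inequality to $\sum W_i\mathsf a(f_i)$ and to the adjoint of $\sum\mathsf a^*(f'_i)W_i$. The anticommutator in (\ref{step}) is the signed sum of the contractions of $\chi_i$ with one generator of $W_i$.

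Put $\rho_{il}=b_i^2b_l^2+\delta_{il}b_i^2+\mathsf c_{il}b_ib_l$. Then $\sum_l\rho_{il}\le Cb_i\big(b_i+(\sum_l\mathsf c_{il}^2)^{1/2}\big)$, and so
\begin{equation}\label{rho}
\sum_{i,l}\rho_{il}\le C,\qquad\sum_ib_i^{-1}\Big(\sum_l\rho_{il}\Big)^2\le C .
\end{equation}
Call an even expression $\sum_{i,l}c_{il}\theta_i\theta_l'$ \emph{tame} if $|c_{il}|\,b_i^{\deg\theta/2}b_l^{\deg\theta'/2}\le C\rho_{il}$. By (\ref{rho}), the step (\ref{step}) applies to any tame expression of positive degree, with the roles of $i$ and $l$ interchanged if necessary. The contractions are again tame. By induction on the degree, a tame expression is a bounded scalar plus a small operator.

All terms of $V$ are tame, except those of type (b) with $\deg\theta=3$. Such a term is $\sum_i\theta_i\Theta_i$, with $\|\Theta_i\|\le C$ by (\ref{Theta}). Thus (\ref{step}) applies, with $\|W_i\|\le Cb_i$. Contractions between the two sites produce a factor $O(\mathsf c_{il})$, and so are tame. Contractions within site $i$ give $\sum_iO(b_i)\chi_i\Theta_i$, to which (\ref{step}) applies once more and gives only tame terms.

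We conclude that $\E_\cC V=O(1)$ and that $V-\E_\cC V$ is small. As this operator creates at most $4n$ particles,
$$\|(V-\E_\cC V)^j\Omega\|\le(Cu^{1/2})^j\sqrt{j!}\,.$$
Summing the exponential series proves the second claim of Proposition \ref{P3}.

\medskip\noindent{\it The mean.} Expand $\E_\cC V$ by Wick's rule. Terms of type (a) with $\deg\theta\ge6$, terms of type (b) with $\deg\theta\ge5$, and terms with at least two contractions between distinct sites are bounded by multiples of
$$\sum_ib_i^3,\qquad\Big(\sum_ib_i^{5/2}\Big)^2,\qquad\sum_{i,l}\mathsf c_{il}^2(b_ib_l)^{1/2}$$
respectively. Each of these is $O(u)$. With $\cC_{il}$ standing for an entry between sites $i$ and $l$, the other terms have the forms
$$\sum_ic_i\cC_{ii}\cC_{ii},\qquad\sum_{i,l}c_{il}\cC_{ii}\cC_{il}\cC_{ll},\qquad\sum_{i,l}c_{il}\cC_{ii}\cC_{ii}\cC_{ll}\cC_{ll}.$$
These are Lipschitz in $\|\cdot\|_2$ on bounded sets, so it remains to evaluate them at $\cC_0$.

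For a deterministic matrix $H$ we have $\E_{\cC_0}e^{-[1\otimes H]}=\det(1-U^{1/2}HU^{1/2})^n$. If $H$ has the single entry $h$ at $(i,i)$, this is $(1-hb_i)^n$. If $H$ has only the entries $h,\bar h$ at $(i,l),(l,i)$, it is
$$\Big(1-2\,{\rm Re}(hU_{li})-|h|^2\big(b_ib_l-|U_{il}|^2\big)\Big)^n .$$
We obtain $\E_{\cC_0}V$ by replacing each monomial in the components of $h$ by the difference of the corresponding cumulants of $H_{il}$ and $H^{\rm G}_{il}$, and summing over entries. The terms not already discarded are
$$\binom n2h^2b_i^2,\qquad4\binom n2b_ib_l\,{\rm Re}(h|h|^2U_{li}),\qquad\binom n2|h|^4b_i^2b_l^2 .$$
Since $\langle|H^{\rm G}_{il}|^4\rangle=1+k$, they sum to $\binom n2\mathcal K_N$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BF} T.H. Baker and P.J. Forrester, \emph{The Calogero--Sutherland model and generalized classical polynomials}, Commun. Math. Phys. \textbf{188} (1997), 175--216.
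\bibitem{BP} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. \textbf{132} (2008), 275--290.
\bibitem{BH2} E. Br\'ezin and S. Hikami, \emph{Characteristic polynomials of random matrices at edge singularities}, arXiv:math-ph/0004018.
\bibitem{BH1} E. Br\'ezin and S. Hikami, \emph{Characteristic polynomials of real symmetric random matrices}, Commun. Math. Phys. \textbf{223} (2001), 363--382.
\bibitem{CM} C. Cuenca and C. McSwiggen, \emph{The rectangular finite free heat flow}, arXiv:2606.06859.
\bibitem{Da} E.B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{De} P. Desrosiers, \emph{Duality in random matrix ensembles for all $\beta$}, Nucl. Phys. B \textbf{817} (2009), 224--251.
\bibitem{DL1} P. Desrosiers and D.-Z. Liu, \emph{Asymptotics for products of characteristic polynomials in classical $\beta$-ensembles}, arXiv:1112.1119.
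\bibitem{DL2} P. Desrosiers and D.-Z. Liu, \emph{Scaling limits of correlations of characteristic polynomials for the Gaussian $\beta$-ensemble with external source}, arXiv:1306.4058.
\bibitem{Fo} P.J. Forrester, \emph{The averaged characteristic polynomial for the Gaussian and chiral Gaussian ensembles with a source}, arXiv:1203.5838.
\bibitem{Ko1} H. K\"osters, \emph{Asymptotics of characteristic polynomials of Wigner matrices at the edge of the spectrum}, arXiv:0805.3044.
\bibitem{Ko2} H. K\"osters, \emph{Characteristic polynomials of sample covariance matrices}, arXiv:0906.2763; \emph{Characteristic polynomials of sample covariance matrices: the non-square case}, arXiv:0912.2956.
\bibitem{Ro} M. R\"osler, \emph{Dunkl operators: theory and applications}, Lecture Notes in Math. \textbf{1817}, Springer, 2003, 93--135.
\bibitem{Sa} M. Salmhofer, \emph{Renormalization: an introduction}, Springer, 1999.
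\bibitem{Sh1} T. Shcherbina, \emph{On the correlation function of the characteristic polynomials of the hermitian Wigner ensemble}, arXiv:1006.2536.
\bibitem{Sh2} T. Shcherbina, \emph{On the correlation functions of the characteristic polynomials of the hermitian sample covariance ensemble}, arXiv:1105.3051.
\end{thebibliography}

\end{document}
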